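# Interactions of Parametrically Driven Dark Solitons: Beyond the Variational Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the equations of motion of any number of well-separated domain walls in the parametrically driven nonlinear Schrödinger equation. For nonzero damping $\gamma$ and driving strength $h<\sqrt{\gamma^2+1/9}$, distant Néel walls form a lattice whose gaps grow as $\frac12\ln t$. At $h=\sqrt{\gamma^2+1/9}$ two walls separate as $\frac13\ln t$, and just above this value they converge to a stable bound state. For small $\gamma$ the bound state disappears at $h_{sn}\approx\frac13+0.3264\gamma^{2/3}$, which corrects the variational coefficient $0.3048$. In this regime, walls released at rest survive at separations strictly shorter than the one in the unstable complex. Stationary complexes are shown to exist for every $\gamma>0$ and all $\gamma<h\le\sqrt{\gamma^2+1/9}$; as $\gamma\to0$ with $h<\frac13$ fixed, they split into two Bloch walls. Near $h=\frac13$ we also account for the drift and chirality reversal of like-handed Bloch walls.

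## I. INTRODUCTION

The subject of this paper is the damped, parametrically driven nonlinear Schrödinger (NLS) equation with defocusing nonlinearity,

$$i\partial_{t'}\Psi+\tfrac12\partial_X^2\Psi+\Psi-|\Psi|^2\Psi=h\Psi^*-i\gamma\Psi. \tag{1}$$

The constants $h$ and $\gamma$ measure the pumping and the losses. The equation models Faraday waves in wide channels [1] and strongly detuned optical parametric oscillators [2]. Its dark solitons are the Néel wall, which exists for $h>\gamma$, and the Bloch wall, which requires $\gamma=0$ and $h<\frac13$.

The stability of a single Néel wall was studied in Refs. [3,4]. The present picture of two interacting walls is due to Barashenkov, Woodford and Zemlyanaya [5], who combined a symmetric variational Ansatz with numerical work. They found that distant Néel walls repel below the line $h^2=\gamma^2+\frac19$ and attract above it. They also found a stable and an unstable bound state, which merge at $h_{sn}=\frac13+0.3048\gamma^{2/3}$ for small $\gamma$, and they identified the width of the unstable state with the threshold for collapse. Néel–Bloch pairs were treated in Ref. [6]. More recently, Promislow and Ramadan [7] formally derived the mobility of a single curved wall, which changes sign on the same line. We know of no rigorous treatment of the wall interactions in Eq. (1).

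Rigorous interaction laws are available for Allen–Cahn fronts [8], for pulses of the focusing parametric NLS [9], and for Klein–Gordon solitons and kinks [10,11]. Equation (1) presents two further difficulties. The mobility of a wall vanishes on the line $h^2=\gamma^2+\frac19$, so the leading-order law does not decide the motion there. Near the point $(\gamma,h)=(0,\frac13)$, moreover, radiation decays no faster than the walls move.

We give one reduction that handles both difficulties, for any number of walls and without symmetry assumptions. It proves the large-distance predictions of Ref. [5] and extends them to $N$ walls, with exact coefficients. It also shows that two of the small-damping predictions need correction. A separate shooting argument produces bound states with no small parameter at all. We do not treat the annihilation that is observed once the cores of the walls overlap.

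The paper is organised as follows. Section II collects the properties of a single wall, and Sec. III develops the reduction. Section IV applies it to Néel walls. Stationary complexes are the subject of Sec. V, and Bloch walls that of Sec. VI. Section VII summarises the results.

## II. DOMAIN WALLS: PRELIMINARIES

Let $A^2=1+\sqrt{h^2-\gamma^2}$ and $2\theta=\arcsin(\gamma/h)$. We set $\Psi=iAe^{i\theta}(u+iv)$, $x=AX$ and $t=A^2t'/2$. With $\psi=(u,v)$ and $\rho=u^2+v^2$, Eq. (1) becomes

$$\psi_t=\mathcal X(\psi)\equiv(E_v,\,-E_u-\Gamma v),\qquad E=\tfrac12\int\left[u_x^2+v_x^2+(1-\rho)^2+B^2v^2\right]dx. \tag{2}$$

Here $E_u$ and $E_v$ are variational derivatives, and

$$B^2=4-4/A^2,\qquad \delta=B^2-1,\qquad \Gamma=4\gamma/A^2 . \tag{3}$$

The parameter $\delta$ has the sign of $h^2-\gamma^2-\frac19$.

We write $\langle\cdot,\cdot\rangle$ for the bilinear $L^2$ pairing and $\|\cdot\|$ for the $H^1$ norm. Since $H^1$ is an algebra, Eq. (2) is locally well posed for $H^1$ perturbations of the profiles used below, and solutions persist while the perturbation stays bounded. Differential inequalities are derived for smooth solutions and extend, in integrated form, by density. Constants are uniform for $B\ge B_0>0$ and bounded $\Gamma\ge0$. We put $b=\frac13\min(B_0,1)$.

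The form $\omega(\phi,\chi)=\langle\phi_1,\chi_2\rangle-\langle\phi_2,\chi_1\rangle$ satisfies

$$\omega(\mathcal X'\phi,\chi)=\langle E''\phi,\chi\rangle+\Gamma\langle\phi_2,\chi_1\rangle=\omega(\mathcal X'\chi,\phi)-\Gamma\omega(\phi,\chi). \tag{4}$$

Denote $T=\tanh x$, $S=\operatorname{sech}x$ and $Z=xS^2$. The Néel wall is $(T,0)$. The Bloch walls are $(\tanh Bx,\pm\sqrt{-\delta}\operatorname{sech}Bx)$, where the sign gives the chirality. The Hessian of $E$ at the Néel wall consists of

$$L_1=-\partial_x^2+4-6S^2,\qquad L_0=-\partial_x^2+B^2-2S^2 .$$

We have $L_1\ge0$ with kernel spanned by $S^2$, as well as $L_1Z=4TS^2$ and $L_0S=\delta S$.

With $D=\partial_x+T$ one finds $L_0=D^*D+\delta$, $DD^*=1-\partial_x^2$ and $DS^2=\frac12(S^2)_x$. Consequently the even function

$$g=\frac4\pi\left[S^2-D^*(B^2-\partial_x^2)^{-1}DS^2\right]\quad\text{obeys}\quad L_0g=\frac4\pi\delta S^2,\quad\langle g,S\rangle=2. \tag{5}$$

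It is analytic in $B$ and equals $S$ at $B=1$. Hence $g-S$ and its $x$-derivatives are $O(|\delta|e^{-2b|x|})$, also in a complex strip. The Fourier transform of $S^2$ is $\pi k/\sinh(\pi k/2)$, so that

$$\langle g,S^2\rangle=\frac4\pi M,\qquad M=\frac43-\frac\pi4\int_0^\infty\frac{k^4\,dk}{(k^2+B^2)\sinh^2(\pi k/2)}. \tag{6}$$

The function $M(B)$ increases from $M(0)=1$, and $M(1)=\pi^2/8$.

Since $M\neq0$, the operator $L_1$ is coercive on functions orthogonal to $g$. If $\langle\chi,S^2\rangle=0$, the Legendre expansion in the variable $\tanh x$ gives $\int\chi_x^2\ge2\int S^2\chi^2$. Thus $L_0$ is coercive on functions orthogonal to $S^2$, a fact obtained differently in Ref. [4].

## III. INTERACTING WALLS: THE METHOD

### A. The multiwall profile

Take positions $z_1<\dots<z_N$, momenta $p_j$ and signs $\sigma_j=(-1)^j$. A subscript $j$ on $T,S,Z,g$ denotes translation by $z_j$. Let $a=(z,p)$ and

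$$\epsilon_j=e^{-(z_{j+1}-z_j)},\quad\epsilon_0=\epsilon_N=0,\quad\epsilon=\max\epsilon_j,\quad\nu=|p|+\epsilon^{1/2},$$

with $\nu$ small. We start from

$$\Phi^0=\Big(U-\tfrac12\sum\sigma_jp_j^2Z_j,\ -\sum\sigma_jp_jg_j\Big),\qquad U=1+\sum\sigma_j(1+T_j). \tag{7}$$

As in Ref. [5], the amplitude of the imaginary part serves as the momentum. The terms $p_j^2Z_j$ describe the broadening of the walls, which that Ansatz omits.

Let $\mathcal L_1=-\partial_x^2+6U^2-2$ and $\mathcal L_0=-\partial_x^2+B^2+2U^2-2$. We localise with a partition of unity whose derivatives are $O(1/|\ln\epsilon|)$. The single-wall coercivity then gives

$$\langle\mathcal L_1\chi,\chi\rangle\ge c\|\chi\|^2-C\sum\langle\chi,g_j\rangle^2,\qquad\langle\mathcal L_0\chi,\chi\rangle\ge c\|\chi\|^2-C\sum\langle\chi,S_j^2\rangle^2. \tag{8}$$

We seek a corrected profile $\Phi=\Phi^0+\zeta$ and a vector $f=(f^z,f^p)$ such that

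$$\mathcal X(\Phi)=\Phi^0_af,\qquad\langle\zeta_1,g_j\rangle=\langle\zeta_2,S_j^2\rangle=0. \tag{9}$$

Here $\Phi^0_af$ is the derivative of $\Phi^0$ in the direction $f$. Put

$$f^0=\left(\tfrac4\pi\delta p,-\Gamma p\right),\qquad\Lambda=\nu^2+|\delta|\nu^b+\Gamma|p|,\qquad\lambda=\nu^3+|p|\Lambda .$$

By Eq. (5), $E_v(\Phi^0)=-\sum\sigma_jp_j[\frac4\pi\delta S_j^2+2(\rho-T_j^2)g_j]$. The first component of the residual $\mathcal X(\Phi^0)-\Phi^0_af^0$ is therefore $O(|p|\Lambda)$ in $H^1$. In the second component the terms with $\Gamma$ cancel. The identity $L_1Z=4TS^2$ reduces the one-wall terms to $O(|\delta|p^2+p^4)$, and the overlaps contribute $O(\nu^3+|\delta|p^2)$. The whole residual is thus $O(\lambda)$.

In the unknowns $\zeta$ and $(\alpha,\beta)=f-f^0$, the linear part of Eq. (9) at $p=0$ is

$$\Big(\mathcal L_0\zeta_2+\sum\sigma_j\alpha_jS_j^2,\ \ -\mathcal L_1\zeta_1-\Gamma\zeta_2+\sum\sigma_j\beta_jg_j\Big).$$

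This system is triangular. By Eq. (8), the Lax–Milgram lemma and elliptic regularity, it has a uniformly bounded inverse from $H^1$ to $H^3\times\mathbb R^{2N}$. The contraction principle gives a unique small solution of Eq. (9), with

$$\|\zeta\|_{H^3}+|f-f^0|\lesssim\lambda,\qquad\|\zeta_2\|_{H^3}+|\alpha|\lesssim|p|\Lambda. \tag{10}$$

The second bound follows from the first component of Eq. (9), in which $\zeta_1$ and $\beta$ are always multiplied by $p$ or $\zeta_2$.

The construction is holomorphic for small complex $p$, and for $z$ and $\delta$ in fixed narrow complex strips. The estimates (10)–(13) remain valid there. By Cauchy's formula, we may differentiate them in $z$ at no cost and in $p$ at the cost of a factor $\nu^{-1}$. All derivatives of $\Phi$ with respect to $a$ are bounded.

### B. The reduced vector field

Define

$$H=\sum_j\left(\delta p_j^2+\tfrac12p_j^4\right)+\sum_j\left(8p_jp_{j+1}\epsilon_j-16\epsilon_j^2\right). \tag{11}$$

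We now show that

$$f^z=\frac2\pi\frac{\partial H}{\partial p}+O\left(|p|\left[\nu^b(|\delta|+\nu^2)+\Gamma|p|\right]\right), \tag{12}$$

$$f^p=-\Gamma p-\frac{\pi}{4M}\frac{\partial H}{\partial z}+O\left(\nu^b\left[\nu^4+|\delta||p|^2+\Gamma|p|\right]\right). \tag{13}$$

In this subsection $(u,v)=\Phi$. Equation (10) gives $|f^z|\lesssim|p|(|\delta|+\Lambda)$ and $|f^p|\lesssim\Gamma|p|+\lambda$.

*Velocities.* Pairing the first component of Eq. (9) with $S_j$ yields

$$-\tfrac\pi2\sigma_jf_j^z+O(\nu|f^z|+|p||f^p|)=\delta\langle v,S_j\rangle+2\langle(\rho-T_j^2)v,S_j\rangle .$$

We work modulo the error in Eq. (12). The first term on the right is $-2\sigma_j\delta p_j$. Since $\|(\rho-T_j^2)S_j\|\lesssim\nu^2+\lambda$, we may drop $\zeta$ from the second term and replace every $g_k$ by $S_k$. The part cubic in the momenta is then

$$-2\sigma_jp_j^3\int(S^2-TZ)S^2dx=-2\sigma_jp_j^3\left(\tfrac43-\tfrac13\right).$$

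For the linear part we use the pointwise relation $U^2-T_j^2=-\sum_{l\ne j}S_l^2+O(\epsilon^2)$ and obtain

$$2\sum_k\sum_{l\ne j}\sigma_kp_k\int S_l^2S_kS_j\,dx .$$

The integrals with $k=l=j+1$ and $k=l=j-1$ equal $4\epsilon_j$ and $4\epsilon_{j-1}$, up to $O(\nu^3)$. All the others are $O(\nu^3)$. Since $\sigma_{j\pm1}=-\sigma_j$, Eq. (12) follows.

*Forces.* Following Manton [12], we use the stress identity

$$E_uu_x+E_vv_x=-I_x,\qquad I=\tfrac12\left[u_x^2+v_x^2-(1-\rho)^2-B^2v^2\right].$$

Let $m_j=\frac12\operatorname{Re}(z_j+z_{j+1})$, with $m_0=-\infty$ and $m_N=\infty$. Near $m_j$ we have, up to $O(\lambda)$ in $C^1$,

$$\sigma_ju=1-2e^{-2(x-z_j)}-2e^{2(x-z_{j+1})},\qquad\sigma_jv=-2p_je^{-(x-z_j)}+2p_{j+1}e^{x-z_{j+1}}.$$

Hence $I(m_j)=-32\epsilon_j^2+8p_jp_{j+1}\epsilon_j+O(\nu^2\lambda+\lambda^2)$. Within the error of Eq. (13), this means that $I(m_{j-1})-I(m_j)=-\partial H/\partial z_j$.

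We integrate the stress identity over $(m_{j-1},m_j)$. In $L^2$ on this interval, $u_x=\sigma_jS_j^2+O(\nu)$ and $v_x=-\sigma_jp_jg_j'+O(\nu^b|p|)$. Equation (9) gives $E_v=-\sigma_jf^z_jS_j^2+O(\nu|f^z|+|p||f^p|)$ there, and

$$E_u=\sum_k\sigma_k\left[(f^p_k+\Gamma p_k)g_k-p_kf_k^zg_k'\right]-\Gamma\zeta_2 .$$

Since $\langle g',S^2\rangle=0$, the integral of the left-hand side equals

$$\tfrac4\pi M(f_j^p+\Gamma p_j)+O\left(\nu^b|f^p+\Gamma p|+\Gamma|p|\Lambda+\nu^b|p||f^z|+|p|^2|f^p|\right).$$

Solving for $f^p+\Gamma p$ gives Eq. (13).

### C. Control of the radiation

We use the symplectic decomposition familiar from soliton perturbation theory [13]:

$$\psi=\Phi(a)+w,\qquad\omega(w,\Phi_k)=0. \tag{14}$$

Here the subscript $k$ denotes differentiation with respect to any of the $2N$ parameters. The matrix $\omega(\Phi_k,\Phi_l)$ is $4M/\pi$ times a standard symplectic matrix, up to $O(\nu^b)$. The decomposition therefore exists, and is locally unique, while $\nu$ and $\|w\|$ are small.

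Let $R=\mathcal X(\Phi)-\Phi_af=-\zeta_af$ and $\Delta=E'(\Phi+w)-E'(\Phi)$. Then

$$w_t=(\Delta_2,\,-\Delta_1-\Gamma w_2)+R-\Phi_a(\dot a-f). \tag{15}$$

Differentiating the definition of $R$, and using Eqs. (4) and (14), we get

$$\omega(\mathcal X'w,\Phi_k)=\omega(\mathcal X'\Phi_k,w)=\omega(\Phi_{ka}f+R_k,w).$$

The time derivative of the constraint (14) consequently reads

$$\left[\omega(\Phi_a,\Phi_k)-\omega(w,\Phi_{ka})\right](\dot a-f)=\omega(R,\Phi_k)+\omega(R_k,w)+O(\|w\|^2).$$

These relations and Eq. (4) imply

$$|\dot a-f|\lesssim\|R\|+\|R_a\|\|w\|+\|w\|^2,\qquad|\langle E''\Phi_k,w\rangle|\lesssim(\Gamma+|f|+\|R_a\|)\|w\|. \tag{16}$$

Next, set $\mathcal W_0=E(\Phi+w)-E(\Phi)-\langle E'(\Phi),w\rangle$. Equation (15) gives

$$\dot{\mathcal W}_0=-\Gamma\langle\Delta_2,w_2\rangle+\langle\Delta,R\rangle-\langle E''w,\Phi_a(\dot a-f)\rangle+\langle\Delta-E''w,\Phi_af\rangle,$$

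$$\frac d{dt}\langle w_1,w_2\rangle=\langle\Delta_2,w_2\rangle-\langle\Delta_1,w_1\rangle-\Gamma\langle w_1,w_2\rangle+O\big((\|R\|+|\dot a-f|)\|w\|\big).$$

The constraint (14) makes $\langle w_1,g_j\rangle$ and $\langle w_2,S_j^2\rangle$ of order $\nu^b\|w\|$. By Eq. (8), $\mathcal W_0\asymp\|w\|^2$ and $\langle\Delta_i,w_i\rangle\ge c\|w_i\|^2-C(\nu^b+\|w\|)\|w\|^2$. We take $\mathcal W=\mathcal W_0+\vartheta\Gamma\langle w_1,w_2\rangle$ with a small fixed $\vartheta>0$. Then $\mathcal W\asymp\|w\|^2$, and Eq. (16) yields

$$\dot{\mathcal W}\le\left(-c\Gamma+C|f|+C\|R_a\|\right)\|w\|^2+C\|R\|\|w\|. \tag{17}$$

Finally, introduce a scale $\eta\in(0,1]$ and the variables

$$p=\eta\hat p,\quad\epsilon_j=\eta^2\hat\epsilon_j,\quad\delta=\eta^2\hat\delta,\quad\Gamma=\eta^3\hat\Gamma,\quad\tau=\eta^3t,\quad n=\eta^{-2}\mathcal W^{1/2}. \tag{18}$$

Write $\hat a=(z,\hat p)$ and $F=(\eta^{-3}f^z,\eta^{-4}f^p)$, and suppose that $\hat\delta$, $\hat\Gamma$ and $\nu/\eta$ are bounded. Then $\lambda\lesssim\nu^{1+b}\eta$ and $|F|\lesssim\nu/\eta$. The Cauchy estimates give $\|R\|\lesssim\nu^b\eta^5|F|$ and $\|R_a\|\lesssim\nu^b\eta^4$. Equations (16) and (17) become

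$$\left|\frac{d\hat a}{d\tau}-F\right|\lesssim\nu^b(|F|+n)+n^2,\qquad\frac{dn}{d\tau}\le\left(-c\hat\Gamma+C|F|+C\nu^b\right)n+C\nu^b|F|. \tag{19}$$

The constants do not depend on $\eta$.

Every zero of $F$ gives an exact stationary solution $\Phi(a)$. Conversely, let $\hat\Gamma$ be bounded away from zero and consider a stationary solution with small $n$. The first inequality in Eq. (19) gives $|F|\lesssim\nu^bn+n^2$, and the second then forces $n=F=0$.

## IV. NÉEL WALLS

### A. $\gamma=\mathcal O(1)$

Let $\eta=1$, with $\Gamma$ bounded away from zero. By Eq. (13), $\partial f^p/\partial p=-\Gamma+O(\nu^b)$. The equation $f^p=0$ therefore has a unique small solution,

$$p_j^*(z)=\frac{8\pi}{M\Gamma}\mathcal F_j+O(\epsilon^{2+b/2}),\qquad\mathcal F_j=\epsilon_j^2-\epsilon_{j-1}^2 .$$

Put $\phi(z)=f^z(z,p^*)$ and $\Theta=\epsilon^{2+b/2}(|\delta|+\epsilon)$. Equation (12) gives

$$\phi_j=\frac{32}{M\Gamma}\left[\delta\mathcal F_j+4\left(\epsilon_j\mathcal F_{j+1}+\epsilon_{j-1}\mathcal F_{j-1}\right)\right]+O(\Theta). \tag{20}$$

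Let $y=|p-p^*|+n$. We have $f^p=[-\Gamma+O(\nu^b)](p-p^*)$, $f^z=\phi+O(y)$ and $\partial p^*/\partial z=O(\epsilon^2)$. Also, $\nu\lesssim\epsilon^{1/2}$ if $y\le\epsilon^{1/2}$, while $|\phi|\lesssim y^4$ otherwise. Hence Eq. (19) implies

$$\dot y\le-cy+C\epsilon^{b/2}|\phi|,\qquad|\dot z-\phi|\lesssim y+\epsilon^{b/2}|\phi|. \tag{21}$$

Suppose that initially $\epsilon\le\varepsilon$ and $\|\psi-U\|\le\varepsilon$, where $\varepsilon$ is small. While $\epsilon\le2\varepsilon$, Eq. (21) keeps $y$ and $\dot z$ small, so the decomposition (14) persists. The logarithmic derivative of $\Theta$ is small as well. Gronwall's lemma then gives $y\lesssim\varepsilon e^{-ct}+\Theta$, whence

$$\dot z_j=\phi_j+O(\Theta+\varepsilon e^{-ct}),\qquad\|\psi-U\|\lesssim\epsilon^{3/2}+\varepsilon e^{-ct}. \tag{22}$$

*Two walls.* The construction respects the reflection $(z_1,z_2,p_1,p_2)\to-(z_2,z_1,p_2,p_1)$, so $\phi_2=-\phi_1$. The separation $d=z_2-z_1$ satisfies

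$$\dot d=\frac{64}{M\Gamma}\epsilon^2(4\epsilon-\delta)+O(\Theta+\varepsilon e^{-ct}). \tag{23}$$

The last term changes $d$ by $O(\varepsilon)$ in total. Thus $\epsilon$ never reaches $2\varepsilon$ if $\delta\le\varepsilon$, and it does so in finite time if $\delta\ge9\varepsilon$. For $\delta\le0$ we have $d\to\infty$. Absorbing the integral of the last term into $d$, we can then integrate Eq. (23) directly.

For $0<\delta\le\varepsilon$, every zero of $\phi_1$ lies at $\epsilon=\frac\delta4[1+O(\delta^{b/2})]$. The Cauchy estimate shows that $\phi_1/\epsilon^2$ has a negative $\epsilon$-derivative there. So there is exactly one zero $d_s$, it is simple, and $\phi_1$ has the sign of $d-d_s$. With a large fixed $C_1$, Eq. (21) gives

$$\frac d{dt}\left(|d-d_s|+C_1y\right)\le-|\phi_1|-y .$$

It follows that $d$ is bounded and that $d-d_s$, $y$ and $\dot z$ decay exponentially.

*Many walls, $\delta<0$.* Write $\epsilon_j^2=c_jY_j$, where $c_j=j(N-j)/(4k)$ and $k=32|\delta|/(M\Gamma)$. Let $Y_+$ and $Y_-$ be the largest and smallest of the $Y_j$. Equation (22) gives

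$$\left|\frac d{dt}\ln Y_j-2k(c_{j+1}Y_{j+1}-2c_jY_j+c_{j-1}Y_{j-1})\right|\le\mu,\qquad\mu=C_\delta Y_+^{1+b/4}+C\varepsilon e^{-ct}.$$

Since $2k(c_{j+1}-2c_j+c_{j-1})=-1$, we obtain

$$\frac d{dt}\ln Y_+\le-Y_++\mu,\qquad\frac d{dt}\ln Y_-\ge-Y_--\mu .$$

If $Y_+(0)$ is small, the first inequality keeps $Y_+$ small and gives $Y_+=O(1/t)$. Then $\mu$ is integrable, and the two inequalities imply $tY_\pm\to1$.

We collect these results.

**Theorem 1.** *Fix $N\geq2$ and a compact set of parameters with $h>\gamma>0$, and let $\varepsilon$ be sufficiently small. Suppose that $\psi(0)$ is within $\varepsilon$ in $H^1$ of a chain $U$ with $\epsilon\le\varepsilon$. Then the law (20), (22) holds as long as $\epsilon\le2\varepsilon$. Moreover:*

*(a) Let $\delta<0$. If $N\ge3$, assume also that the initial gaps are large enough, depending on $\delta$ and $\varepsilon$. Then the walls persist for all time and*

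$$z_{j+1}-z_j=\frac12\ln\frac{128\,|\delta|\,t}{j(N-j)M\Gamma}+o(1). \tag{24}$$

*(b) If $N=2$ and $\delta=0$, then $d=\frac13\ln\left[6144\,t/(\pi^2\Gamma)\right]+o(1)$.*

*(c) If $N=2$ and $0<\delta\le\varepsilon$, then $\psi$ converges exponentially in $H^1$ to a translate of one stable stationary complex, whose separation is $\ln(4/\delta)+O(\delta^{b/2})$.*

*(d) If $N=2$ and $\delta\ge9\varepsilon$, the walls reach $\epsilon=2\varepsilon$ in finite time.*

Near $\delta=0$, Eq. (23) agrees with the one-dimensional equation of Ref. [5]. Elsewhere, the variational Ansatz amounts to replacing $M(B)$ by $M(1)$. The pattern $j(N-j)$ also occurs for damped Klein–Gordon solitons [10].

### B. Small $|\delta|$; small $\gamma$

Now let $\eta\to0$ with $\hat\delta$ and $\hat\Gamma\ge0$ fixed. By Eqs. (12) and (13), $F$ converges, with its derivatives, to the vector field of

$$\frac{dz}{d\tau}=\frac2\pi\frac{\partial\hat H}{\partial\hat p},\qquad\frac{d\hat p}{d\tau}=-\frac2\pi\frac{\partial\hat H}{\partial z}-\hat\Gamma\hat p . \tag{25}$$

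Here $\hat H$ is the function (11) of the hatted variables. While $\nu/\eta$ is bounded, the second inequality in Eq. (19) gives $n\le[n(0)+C\eta^b\tau]e^{C\tau}$. Gronwall's lemma applied to the first inequality keeps $\hat a$ close to the solution of Eq. (25). This in turn keeps $\nu/\eta$ bounded. Since $\zeta=O(\eta^3)$, we have proved the following.

**Theorem 2.** *Take a solution of Eq. (25) on $[0,\tau_0]$. Suppose that $\psi(0)$ is within $o(\eta^2)$ in $H^1$ of the profile $\Phi^0$ built from its initial data. Then $\psi=\Phi^0(a)+o(\eta^2)$ uniformly for $0\le t\le\tau_0/\eta^3$, where $\hat a$ differs from the chosen solution by $o(1)$.*

For two damped walls we choose $\eta=(\pi\Gamma/4)^{1/3}$. A prime will denote $\frac\pi4\,d/d\tau$. The total momentum obeys $(\hat p_1+\hat p_2)'=-(\hat p_1+\hat p_2)$. On the invariant plane $\hat p_1=-\hat p_2=\kappa$, with $q=4\hat\epsilon$, Eq. (25) reduces to

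$$\kappa'=q(q+\kappa^2)-\kappa,\qquad q'=2q\kappa(\hat\delta+\kappa^2-q). \tag{26}$$

*Fixed points.* Those with $q>0$ have $\kappa>0$ and satisfy

$$q=\hat\delta+\kappa^2,\qquad G(\kappa)\equiv(\kappa^2+\hat\delta)(2\kappa^2+\hat\delta)/\kappa=1. \tag{27}$$

In the variables $(\kappa,\ln q)$ the divergence of Eq. (26) is $-1$, and the Jacobian determinant at a fixed point is $-2\kappa^2q\,dG/d\kappa$.

For $\hat\delta\le0$, $G$ increases from $0$ to $\infty$ on $\kappa^2>-\hat\delta$. There is then a single fixed point $(\kappa_u,q_u)$, which is a saddle.

For $\hat\delta>0$, $G$ is strictly convex. Its minimum is at $\kappa^2=\hat\delta(\sqrt{33}-3)/12$ and equals $\frac13(63+11\sqrt{33})^{1/2}\hat\delta^{3/2}$. Hence a saddle $(\kappa_u,q_u)$ and a sink with smaller $q$ exist for

$$0<\hat\delta<\hat\delta_{sn}=\left[9/(63+11\sqrt{33})\right]^{1/3}, \tag{28}$$

and there are no fixed points for $\hat\delta>\hat\delta_{sn}$.

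This count carries over to the exact field $F$. As $\eta\to0$, its zeros with bounded $\nu/\eta$ approach either these fixed points or the origin $\hat p=q=0$. Near the origin, Sec. IV A applies in the hatted variables, uniformly in $\eta$, because it used only Eqs. (12), (13) and (19).

Near the other points, the sum of the two momentum components of $F$ vanishes on the plane $\hat p_1+\hat p_2=0$ by symmetry, and its normal derivative is nonzero. All zeros therefore lie on that plane, where the two velocity components are opposite. Solving the velocity equation for $q$ leaves a scalar equation that is $C^2$-close to Eq. (27). Since $G_{\kappa\kappa}>0$ and $G_{\hat\delta}>0$ at the fold, the fold persists.

Stability carries over too. Let $\xi$ be the deviation of $(d,\hat p_1,\hat p_2)$ from a zero of $F$ near the sink or the saddle, and let $\mathcal J$ be the limiting Jacobian. Equation (19) gives

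$$\xi'=\mathcal J\xi+o(|\xi|+n),\qquad n'\le-cn+o(|\xi|)$$

as $\eta,\xi,n\to0$. At the sink, a quadratic Lyapunov function for $\mathcal J$, augmented by $n^2$, decays exponentially. At the saddle, consider the cone in which the unstable component of $\xi$ dominates $n$ and the stable components, in an adapted norm. This cone is locally invariant, and the unstable component grows in it.

*Walls released at rest.* These correspond to the orbit of Eq. (26) through $(0,q_0)$, along which $\kappa>0$ at later times. If $\kappa$ is unbounded, so is $q$, because bounded $q$ and large $\kappa$ would give $(\ln q)'\ge\kappa'$. If $\hat\delta>0$, then $q\ge\min(q_0,\hat\delta)$. For $\hat\delta>\hat\delta_{sn}$ there are no fixed points or cycles in this region, so $q$ is unbounded.

For $\hat\delta<\hat\delta_{sn}$, consider the regions

$$\Pi_-=\{\kappa<\kappa_u,\ q<q_u\},\qquad\Pi_+=\{\kappa>\kappa_u,\ q>q_u\}.$$

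Below the parabola $q=\hat\delta+\kappa^2$ we have $q'>0$ and $\kappa'<\kappa(G-1)$. Above it, both inequalities are reversed.

In $\Pi_+$, therefore, $\min(q,\hat\delta+\kappa^2)$ increases strictly, and every orbit is unbounded. In $\Pi_-$, $\max(q,\hat\delta+\kappa^2)$ decreases strictly as long as it exceeds its value at the sink, or zero if $\hat\delta\le0$. For $\hat\delta\le0$ the orbits in $\Pi_-$ thus tend to the origin. For $\hat\delta>0$ they tend to the sink, by the Poincaré–Bendixson theorem and the negative divergence.

An orbit with $q_0\le q_u$ enters $\Pi_-$. An orbit with $q_0>q_u$ descends until it enters $\Pi_-$ or $\Pi_+$, unless it tends to the saddle. The first two outcomes occupy open intervals of $q_0$, ordered because orbits do not cross. Large $q_0$ lead to $\Pi_+$, since $d\ln q/d\kappa=O(1/q)$ for bounded $\kappa$. Only one branch of the stable manifold approaches the saddle from this side, and it meets $\kappa=0$ at most once. Hence there is a single threshold $q_c>q_u$.

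Along that branch, $\hat H=2\hat\delta\kappa^2+\kappa^4-2q\kappa^2-q^2$ obeys $\hat H'=4\kappa^2(q-\hat\delta-\kappa^2)>0$. Comparing its values at the two ends gives

$$q_c^2>q_u^2+\kappa_u^4. \tag{29}$$

Theorem 2 transfers any finite piece of these orbits to Eq. (2). For $q_0<q_c$ it brings the solution close to the sink or the origin, with $n=o(1)$. From there the stability estimate above, or Sec. IV A, applies for all later times. Finally, $\Gamma=(3-\delta)\gamma$ and $h-\frac13=\frac49\delta+O(\delta^2+\gamma^2)$, which converts Eq. (28) to the original parameters.

**Theorem 3.** *Let $\gamma\to0$, with $\eta=(\pi\Gamma/4)^{1/3}$ and $\hat\delta=\delta/\eta^2$ bounded.*

*(a) Consider two-wall fields with $\nu\le K\eta$ and $\|w\|\le c\eta^2$, where $K$ is large and $c$ is small. Up to translation, they include exactly one stationary solution if $h\le\sqrt{\gamma^2+1/9}$, exactly two if $\sqrt{\gamma^2+1/9}<h<h_{sn}$, and none if $h>h_{sn}$. Here*

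$$h_{sn}=\frac13+[C_*+o(1)]\gamma^{2/3},\qquad C_*=\left[\frac{4\pi^2}{9(63+11\sqrt{33})}\right]^{1/3}\approx0.3264 . \tag{30}$$

*For fixed $\hat\delta<\hat\delta_{sn}$, the complex at the saddle is nonlinearly unstable. The wider complex, when present, is asymptotically stable modulo translation.*

*(b) Fix $\hat\delta$ and $q_0$, and let $\psi(0)=U+o(\eta^2)$ with $4e^{-d(0)}=q_0\eta^2$. If $\hat\delta<\hat\delta_{sn}$ and $q_0<q_c$, the walls persist for all time. They separate as in Theorem 1 when $\hat\delta\le0$, and converge to the stable complex when $\hat\delta>0$. If $q_0>q_c$ or $\hat\delta>\hat\delta_{sn}$, they collapse, in the sense that $e^{-d}/\eta^2$ exceeds any prescribed bound within a time $O(1/\gamma)$, once $\gamma$ is small enough.*

Both parts correct Ref. [5]. If the terms $Z_j$ are dropped from Eq. (7), the factor $\frac43-\frac13$ in Sec. III B becomes $\frac43$. The calculation above then returns the variational value $0.3048$ in place of $C_*$.

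Ref. [5] notes that the stable manifold of the saddle divides the phase plane, but states its criterion in terms of the width of the unstable complex. By Eq. (29), the threshold separation for walls at rest is shorter than that width by more than $\frac12\ln(1+\kappa_u^4/q_u^2)$. This difference is at least $\frac12\ln2$ for $\hat\delta\le0$, and it grows without bound as $\hat\delta\to-\infty$.

## V. BOUND STATES OF TWO DISSIPATIVE WALLS; ALL $\gamma$

Away from the point $(0,\frac13)$, the unstable complex, or bubble, of Ref. [5] lies outside the range of the reduction. We construct bubbles there by shooting. In this section a prime denotes $d/dx$, and $\Gamma>0$ is arbitrary. The stationary equations are

$$u''=2(\rho-1)u+\Gamma v,\qquad v''=[2(\rho-1)+B^2]v. \tag{31}$$

Define

$$W=uv'-vu',\qquad\chi=B^2u-\Gamma v,\qquad J=|\psi'|^2-(1-\rho)^2-B^2v^2-\Gamma uv .$$

Direct differentiation gives

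$$J'=-\Gamma W,\quad W'=v\chi,\quad\chi''=2(\rho-1)\chi,\quad(\chi/v)'=-B^2W/v^2, \tag{32}$$

$$\tfrac12\rho''=|\psi'|^2+2\rho(\rho-1)+B^2v^2+\Gamma uv. \tag{33}$$

The equilibrium $(1,0)$ has a two-dimensional stable manifold, with decay rates $B<2$ and $2$. Near the equilibrium, take an arc of this manifold that is transverse to the flow, with parameter $s\in[0,\pi]$. We choose it so that $v>0$ for $0<s<\pi$, while $s=0$ and $s=\pi$ give the real orbits $\tanh$ and $\coth$.

For $0<s<\pi$ we have $v'/v\approx-B$ on the local manifold, and hence $W<0$ there. As $x\to\infty$, $u-1\sim-\Gamma v/(4-B^2)$, so that $\rho<1$ eventually. By Eq. (33), $\rho$ has no local maximum with $\rho\ge1$ on the local manifold. Once $\rho<1$ there, this inequality therefore persists to the right.

Follow each such orbit to the left, and let $x_0(s)$ be its first exit from

$$\mathcal D=\{\rho<1,\ v>0,\ W<0\}.$$

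By Eq. (32), $J<0$ up to and including the exit point. In particular, $\psi'$ is bounded.

*The exit point is finite.* Suppose otherwise. The bounded function $\chi$ cannot be positive and strictly concave on the whole line. Since $\chi/v$ is increasing, $\chi<0$ near $-\infty$. There $-\chi$ is positive and concave, and hence bounded away from zero. Equation (32) now shows that $1-\rho$ and $v$ are integrable at $-\infty$. Thus $\psi\to(-1,0)$ and $\psi'\to0$, so $J(-\infty)=0=J(\infty)$. This contradicts $J'>0$.

*The exit is transverse.* There are three cases.

- If $v(x_0)=0$, then $v'(x_0)>0$ by uniqueness, and $J<0$ forces $\rho(x_0)<1$.
- If $W(x_0)=0<v(x_0)$, then $\int_{x_0}^\infty v\chi\,dx=0$. Monotonicity of $\chi/v$ gives $\chi(x_0)<0$, so $W'(x_0)<0$.
- If $\rho(x_0)=1$, then $\frac12\rho''=2|\psi'|^2-J>0$ there. Since $\rho<1$ on the right, $\rho'(x_0)<0$.

Consequently the exit point and the state there depend continuously on $s$, $B$ and $\Gamma$. The set

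$$\mathcal A=\{s\in(0,\pi):\ \rho(x_0)<1,\ v'(x_0)>0\}$$

is open, and its defining conditions persist under small changes of the parameters.

*Every boundary point of $\mathcal A$ in $(0,\pi)$ gives a bubble.* At such a point, $v'(x_0)\ge0$ and $v(x_0)W(x_0)=0$. If $\rho(x_0)=1$, then $v>0$ and $W=0$ there, so $v'=\frac12\rho'v<0$, which is impossible. Hence $\rho(x_0)<1$ and $v'(x_0)=0$. This implies in turn $v(x_0)>0$, $W(x_0)=0$ and $u'(x_0)=0$. The orbit is therefore even about $x_0$ and homoclinic to $(1,0)$.

*The ends of the arc.* Orbits with $s$ near $\pi$ exit through $\rho=1$, so they are not in $\mathcal A$. As $s\to0$, we have $u\to T$ and

$$v/v(0)\to e^{-Bx}(1+T/B),\qquad W/v(0)\to-e^{-Bx}(1+BT),$$

with derivatives, on every half-line $x\geq x_1$. For $B<1$ the exit occurs near $T=-B$, where $v$ vanishes, so small $s$ belong to $\mathcal A$. For $B>1$ it occurs near $T=-1/B$, where $v'$ has the sign of $2-B^2-B^{-2}<0$. Small $s$ then lie outside $\mathcal A$.

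For $B=1$, let $m=v'/v$, $k=m+u$ and $\ell=u'+u^2-1$. Both $k$ and $\ell$ vanish at $+\infty$, and

$$\ell'=2u\ell+\Gamma v+2uv^2,\qquad k'=(u-m)k+\ell+2v^2 .$$

Variation of constants and dominated convergence give, as $s\to0$,

$$\frac{k(x)}{v(0)}\to\frac{\Gamma}{S^2(x)}\int_x^\infty\!dx_1\int_{x_1}^\infty S^3(x_2)\,dx_2>0 .$$

At $x=-1$ we have $|\psi|=-u+O(v(0)^2)$. So for small $s$, both $m>|\psi|$ and $v+\Gamma u<0$ hold at this point.

The second inequality persists to the left, because $u/v$ is increasing. Then $J<0$ gives $|\psi'|<1-\rho$, which excludes an exit through $\rho=1$. At any point where $m=|\psi|$, we would have $(m-|\psi|)'=-(1-\rho)-|\psi|'<0$. Hence $m>|\psi|$ also persists to the left, and $s\in\mathcal A$.

Thus $\mathcal A$ has a boundary point in $(0,\pi)$ whenever $B\le1$. For $B$ slightly above $1$, $\mathcal A$ is still nonempty but avoids both ends of the arc, so it has at least two.

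*The limit of weak damping.* Let $\gamma\to0$ with $0<h<\frac13$ fixed, and pass to a subsequence along which $s$ converges. The limiting orbit is nonconstant and has $J\equiv0$, so its derivative $\psi'$ never vanishes. Therefore $x_0\to-\infty$, and the whole limiting orbit lies in $\overline{\mathcal D}$.

This orbit is not the Néel wall, because $1+T/B$ changes sign. Hence $v>0$, and the argument used for the finiteness of $x_0$ shows that $\psi\to(-1,0)$ at $-\infty$. For $\Gamma=0$, Eq. (31) is known to be integrable. Its second integral, which can be checked by differentiation, gives

$$W^2=B^2\left[v'^2+(2-B^2-\rho)v^2\right].$$

It follows that $Y=W/(Bv)$ solves $Y''=2(Y^2-1)Y$. Since $v'/v\to\mp B$ as $x\to\pm\infty$, $Y$ tends to $-1$ at both ends. This equation has no such nonconstant solution, so $Y\equiv-1$. Then $v'=-Buv$ and $u'=B(1-u^2)$, and the integral fixes $v^2=1-B^2$ at $u=0$. This is the Bloch wall.

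**Theorem 4.** *For every $\gamma>0$ and $\gamma<h\le\sqrt{\gamma^2+1/9}$, Eq. (2) has an even stationary bubble with $v>0$ and $|\psi|<1$. For every $\gamma>0$ there are at least two such bubbles, distinct modulo translation, in an interval of $h$ just above $\sqrt{\gamma^2+1/9}$. As $\gamma\to0$ with $0<h<\frac13$ fixed, the two halves of the bubble recede from each other and converge locally to Bloch walls of opposite chiralities.*

The last statement confirms, in this limit, the interpretation of the bubble that was proposed as an open problem in Ref. [5].

## VI. TWO BLOCH WALLS

Let $\gamma=0$ and $\eta=\sqrt{-\delta}\to0$, so that $\hat\delta=-1$. A pair of Bloch walls at rest, with $4e^{-d}=q_0\eta^2$, equals $\Phi^0+O(\eta^3)$ with $\hat p_j=\pm1$. The sign of $\hat p_j$ gives the chirality. Theorem 2 therefore applies. A prime again denotes $\frac\pi4\,d/d\tau$.

### A. Opposite chiralities

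Here $\hat p_1=-\hat p_2=\kappa$ and $\kappa'=q(q+\kappa^2)$. Conservation of $\hat H$ gives

$$(q+\kappa^2)^2=\kappa^4+(\kappa^2-1)^2+2q_0+q_0^2 .$$

So $q$ is bounded away from zero, and both $\kappa$ and $q$ grow without bound. The pair collapses for every $q_0$.

### B. Like chiralities

Write $\hat p_1=1+r$ and $\hat p_2=1-r$, with $r(0)=0$. Equation (25) and the conservation of $\hat H$ give

$$r'=q(q+r^2-1),\qquad(q+r^2-1)^2=(q_0-1)^2+2r^2+2r^4, \tag{34}$$

$$(z_1+z_2)'=2q+6r^2,\qquad(z_1-z_2)'=2r(2+r^2-q). \tag{35}$$

For $q_0\ne1$, the quantity $q+r^2-1$ keeps the sign of $q_0-1$. If $q_0<1$, then $r$ decreases and $q$ falls to zero, with $|r|<1$ throughout. If $q_0>1$, then $q>1$, and $r$ and $q$ increase without bound. In particular, $\hat p_2$ changes sign.

**Theorem 5.** *Let $\gamma=0$ and $h\uparrow\frac13$. In the sense of Theorem 2, two Bloch walls released at rest behave as follows. Walls of opposite chiralities collapse. Walls of like chiralities set off in the same direction, and their midpoint drifts monotonically. They separate with unchanged chiralities if $q_0<1$. If $q_0>1$, one of them reverses its chirality and the pair collapses.*

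The threshold $q_0=1$ coincides with the variational saddle of Ref. [5]. The drift was seen in the simulations reported there, but it is excluded by the symmetric Ansatz. Equation (35) supplies the nonsymmetric equation of motion that was left as an open problem.

## VII. CONCLUSIONS AND OPEN PROBLEMS

### A. Conclusions

Distant dissipative Néel walls obey the law (20), (22), which remains valid across the line $h^2=\gamma^2+\frac19$. Below that line, any number of them spread into the lattice (24). On the line, two walls separate more slowly, and just above it they form a stable bound state.

Near $(\gamma,h)=(0,\frac13)$, Néel and Bloch walls are governed by the single Hamiltonian (11). The broadening of the walls enters it at leading order and leads to the threshold (30). The collapse threshold for Néel walls at rest lies strictly inside the unstable complex.

Stationary bubbles exist throughout the strip $\gamma<h\le\sqrt{\gamma^2+1/9}$ with $\gamma>0$, and slightly beyond it.

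### B. Open problems

1. Our estimates stop before the cores of collapsing walls overlap. They do not establish the subsequent annihilation, or the formation of breathers, observed in Ref. [5].

2. Theorem 4 gives only a lower bound on the number of bubbles. Their exact number, and the instability of the tight one, are not determined here outside the regime of Theorem 3.

3. The dynamics of Bloch walls have been treated only near $h=\frac13$. Other values of $h$ require a profile built on the Bloch wall itself.
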